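\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\area}{\mathsf{area}}
\newcommand{\dinv}{\mathsf{dinv}}
\newcommand{\dcomp}{\mathsf{dcomp}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bK}{\mathbb K}
\newcommand{\e}{\underline{e}}
\newcommand{\PPi}{\mathbf{\Pi}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Qt}{\widetilde{Q}}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the compositional Delta conjecture}
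\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compositional Delta conjecture (rise version), first proved by D'Adderio and Mellit. Apart from three classical properties of Macdonald polynomials the argument is self-contained. It uses neither the Dyck path algebra nor the elliptic Hall algebra, and it proves the compositional shuffle theorem along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{DIV21} D'Adderio, Iraci and Vanden Wyngaerd conjectured that for every composition $\alpha$ of $n-k$
\begin{equation}\label{eq:intro}
(-1)^{|\alpha|}\Theta_{e_k}\nabla C_{\alpha}=\sum_{\substack{P\in \LD(n)^{\ast k}\\ \dcomp(P)=\alpha}}q^{\dinv(P)}t^{\area(P)} x^P
\end{equation}
(the notation is explained in Sections~\ref{sec:SF} and~\ref{sec:comb}). Summing over $\alpha$ gives the rise version of the Delta conjecture of Haglund, Remmel and Wilson \cite{HRW18}. The case $k=0$ is the compositional shuffle conjecture of \cite{HMZ12}, proved by Carlsson and Mellit \cite{CM18}.

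D'Adderio and Mellit proved \eqref{eq:intro} in \cite{DM22}. Their argument rests on the Dyck path algebra and its involution \cite{CM18}, a recursion for decorated paths \cite{DIV21}, the five-term relation \cite{GM19} and an operator from \cite{Mel21}. Qiu and Zhang \cite{QZ26} recover \eqref{eq:intro} from a nonsymmetric refinement, in the setting of \cite{BHMPS25}. The Delta conjecture without the compositional refinement has also been obtained from the elliptic Hall algebra \cite{BHMPS23} and from the rational shuffle theorem \cite{GGG25}.

Here we prove \eqref{eq:intro} without any of these tools, assuming only the three facts in Theorem~\ref{thm:classical}. We write labelled Dyck paths as monomials in $q$-commuting variables, so that their weight becomes a twisted trace. Everything then comes from one commutation relation, Proposition~\ref{prop:key}, between sums of paths and a product $Q$ of $q$-exponentials. We use it three times: to compute $\nabla$, to recognize $C_\alpha$, and to create the decorations. In the last step we carry $Q$ repeatedly around the trace, and the $j$-th turn decorates the rises on the $j$-th diagonal.

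Several ingredients have precedents. Proposition~\ref{prop:theta} is due to D'Adderio and Mellit \cite{DM22}. Proposition~\ref{prop:nabla} is a form of the formula for $\nabla$ of Carlsson and Mellit \cite[Theorem~A]{CM20}, who deduced the shuffle theorem from it. We give direct proofs of both, using the operator $D_0$ in the manner of \cite{GHT99}. Sums of chains have been used as symmetric functions by Stanley \cite{Sta98} and Hwang \cite{Hwa24}. Their commutativity is the argument of Shareshian and Wachs \cite{SW16}, and their relation to paths is an inversion of Cartier--Foata type \cite{CF69}. The series $Q$ is analogous to the Baxter operator of the $q$-Toda chain, cf.\ \cite{SS18}. The work closest in spirit is that of Kim and Oh \cite{KO26}, who start from the compositional rational shuffle theorem and rewrite it in terms of chain operators; compare Proposition~\ref{prop:C}. To our knowledge, what is new is the derivation of \eqref{eq:intro} from the trace and Proposition~\ref{prop:key}, in particular the treatment of the decorations.

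\begin{remark}
The valley version of the Delta conjecture was recently proved in \cite{BGLQZ26}, using the extension of the Theta operators to the Dyck path algebra from \cite{DIIP26}. We do not discuss it here.
\end{remark}

Sections~\ref{sec:SF} and~\ref{sec:comb} fix the notation, and Section~\ref{sec:statements} contains the statements. In Section~\ref{sec:torus} we introduce the $q$-commuting variables and prove the commutation relation. Section~\ref{sec:proof} deduces \eqref{eq:intro}.

\section{Symmetric functions}\label{sec:SF}

Let $\Lambda=\bigoplus_{n\geq 0}\Lambda^{(n)}$ be the ring of symmetric functions over $\mathbb Q(q,t)$. We use plethystic notation as in \cite{Hag08}, and write $f^\perp$ for the adjoint of multiplication by $f$ under the Hall scalar product. Put
\[
M\coloneqq(1-q)(1-t),\qquad \Exp[X]\coloneqq\sum_{m\geq0}h_m[X].
\]
Thus $\Exp[-X]=\sum_m(-1)^me_m[X]$ and $f^\perp\Exp[XZ]=f[Z]\Exp[XZ]$.

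Give the cell in column $i$ and row $j$ of a partition $\mu$ the weight $\chi=q^{i-1}t^{j-1}$. Let $B_\mu$ be the sum and $T_\mu$ the product of these weights. For $\mu\neq\varnothing$ let $\Pi_\mu$ be the product of $1-\chi$ over the cells other than $(1,1)$. On the basis of modified Macdonald polynomials $\Ht_\mu$ define
\[
\nabla\Ht_\mu\coloneqq(-1)^{|\mu|}T_\mu\Ht_\mu,\qquad \Delta'_f\Ht_\mu\coloneqq f[B_\mu-1]\Ht_\mu,\qquad \PPi\Ht_\mu\coloneqq\Pi_\mu\Ht_\mu\quad(\mu\neq\varnothing).
\]
The sign in $\nabla$ is the one used in \cite{DM22}. We need the \emph{Theta operators} only in positive degree, where $\Theta_fF\coloneqq\PPi\big(f[X/M]\,\PPi^{-1}F\big)$. If $\tau_u$ denotes multiplication by $\Exp[-uX/M]$, then
\[
\Theta(u)\coloneqq\sum_{k\geq0}(-u)^k\Theta_{e_k}=\PPi\,\tau_u\,\PPi^{-1}.
\]
For a composition $\alpha=(\alpha_1,\dots,\alpha_\ell)$ set $C_\alpha\coloneqq\mathbb C_{\alpha_1}\cdots\mathbb C_{\alpha_\ell}(1)$, where
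\begin{equation}\label{eq:defC}
\mathbb C_mF\coloneqq(-1/q)^{m-1}\sum_{r\geq0}q^{-r}h_{m+r}[X]\,h_r[X(1-q)]^\perp F.
\end{equation}
Finally, let $D_kF$ be the coefficient of $z^k$ in $F[X+M/z]\Exp[-zX]$.

The following is all that we need about Macdonald polynomials. For (i) see \cite[Theorem~1.2]{GHT99}. For (ii) and (iii) see \cite[Sections~VI.6 and~VI.8]{Mac95} or \cite[Chapter~2]{Hag08}.

\begin{theorem}\label{thm:classical}
For every partition $\mu$:
\begin{enumerate}
\item[(i)] $D_0\Ht_\mu=(1-MB_\mu)\Ht_\mu$;
\item[(ii)] $e_1\Ht_\mu$ is a linear combination of the $\Ht_\lambda$ with $\lambda$ obtained from $\mu$ by adding one cell;
\item[(iii)] $\Ht_\mu[1]=1$ and $\Ht_\mu[-1]=(-1)^{|\mu|}T_\mu$.
\end{enumerate}
\end{theorem}

Since $B_\mu$ determines $\mu$, part (i) shows that a linear operator commuting with $D_0$ is diagonal in the basis $\Ht_\mu$.

\section{Combinatorial definitions}\label{sec:comb}

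We identify a Dyck path with its area word.

\begin{definition}
A \emph{Dyck path} of size $n$ is a sequence $(a_1,\dots,a_n)$ of nonnegative integers with $a_1=0$ and $a_i\leq a_{i-1}+1$ for $i\geq2$. The index $i$ is a \emph{rise} if $a_i=a_{i-1}+1$. A \emph{labelling} is a sequence $(w_1,\dots,w_n)$ of positive integers with $w_i>w_{i-1}$ at every rise $i$. We denote by $\LD(n)^{\ast k}$ the set of triples $P=(a,dr,w)$, where $a$ is a Dyck path of size $n$, $w$ is a labelling, and $dr$ is a set of $k$ rises, called \emph{decorated}.
\end{definition}

\begin{definition}
For $P\in\LD(n)^{\ast k}$ put $x^P\coloneqq x_{w_1}\cdots x_{w_n}$ and $\area(P)\coloneqq\sum_{i\notin dr}a_i$. Let $\dinv(P)$ be the number of pairs $i<j$ such that
\begin{equation}\label{eq:dinv}
a_i=a_j\ \text{ and }\ w_i<w_j,\qquad\text{or}\qquad a_i=a_j+1\ \text{ and }\ w_i>w_j.
\end{equation}
Cut $P$ just before each index $i$ with $a_i=0$. The numbers of undecorated indices in the successive pieces form the \emph{diagonal composition} $\dcomp(P)\vDash n-k$.
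\end{definition}

It is convenient to merge $a_i$ and $w_i$ into a single integer. Fix $N\geq1$ and allow only labels $\leq N$.

\begin{definition}
A \emph{letter} is an integer $v\geq0$. Its \emph{level} $a(v)\geq0$ and its \emph{label} $w(v)\in\{1,\dots,N\}$ are determined by $v=(a(v)+1)N-w(v)$. A word $v_1\cdots v_m$ is \emph{admissible} if $v_{i+1}<v_i+N$ for all $i$, and it is a \emph{chain} if $v_{i+1}\geq v_i+N$ for all $i$. An \emph{inversion} is a pair $i<j$ with $0<v_i-v_j<N$, and $\inv$ denotes the number of inversions.
\end{definition}

Writing $a_i=a(v_i)$ and $w_i=w(v_i)$, we have $v_i-v_j=(a_i-a_j)N+w_j-w_i$ with $|w_j-w_i|<N$. Hence the inversions are exactly the pairs \eqref{eq:dinv}, and \emph{labelled Dyck paths are exactly the admissible words that start with a letter of level $0$}.

For example, take $N=5$, $a=(0,1,2,1,0)$, $w=(1,3,4,2,2)$ and $dr=\{3\}$. The word is $4,7,11,8,3$, and we have $\dinv=3$, $\area=2$ and $\dcomp=(3,1)$.

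\section{Statements of Delta theorems}\label{sec:statements}

\begin{theorem}[Compositional Delta]\label{thm:main}
For $n>k\geq0$ and $\alpha\vDash n-k$,
\[
(-1)^{n-k}\Theta_{e_k}\nabla C_{\alpha}=\sum_{\substack{P\in \LD(n)^{\ast k}\\ \dcomp(P)=\alpha}}q^{\dinv(P)}t^{\area(P)} x^P.
\]
\end{theorem}

As in \cite{DM22}, one can sum over $\alpha$ using $\sum_{\alpha\vDash m}C_\alpha=e_m$ \cite{HMZ12} and $(-1)^{n-k}\Theta_{e_k}\nabla e_{n-k}=\Delta'_{e_{n-k-1}}e_n$ \cite[Theorem~3.1]{DIV21}. This gives the following.

\begin{corollary}[Delta, rise version]
For $n>k\geq0$,
\[
\Delta'_{e_{n-k-1}}e_n=\sum_{P\in\LD(n)^{\ast k}}q^{\dinv(P)}t^{\area(P)}x^P.
\]
\end{corollary}

\begin{remark}
By \cite[Theorem~6.22 and Equation~(41)]{DIV21}, the sum in Theorem~\ref{thm:main} equals the expression $d_-^{\ell}M_\alpha^{\ast k}$ built there from the Dyck path algebra. So Theorem~\ref{thm:main} is equivalent to its operator form $(-1)^{|\alpha|}\Theta_{e_k}\nabla C_\alpha=d_-^\ell M_\alpha^{\ast k}$ stated in \cite{DM22}. None of the results quoted in this section is used in our proof.
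\end{remark}

\section{Relation to a quantum torus}\label{sec:torus}

Consider the graded $\mathbb Q(q)$-algebra with one generator $\xi_v$ of degree $1$ for each letter $v$, and relations
\[
\xi_v\xi_{v'}=q\,\xi_{v'}\xi_v\quad\text{if }0<v-v'<N,\qquad\qquad \xi_v\xi_{v'}=\xi_{v'}\xi_v\quad\text{if }v-v'\geq N.
\]
The weakly increasing monomials form a basis, and sorting the monomial of a word produces the factor $q^{\inv}$. We allow infinite linear combinations in each degree, then extend scalars to $\bK\coloneqq\mathbb Q(q)((t))$, and call the result $\cA$. From now on $\Lambda$ also has coefficients in $\bK$. Linear maps are applied coefficientwise to power series in the central variables $u,z,y_i$. By a \emph{sum of words} we mean the sum of their monomials.

Define the linear map $\tr\colon\cA\to\bK[x_1,\dots,x_N]$ by
\[
\tr(\xi_{v_1}\cdots\xi_{v_m})\coloneqq q^{\inv(v_1\cdots v_m)}\prod_{i=1}^m t^{a(v_i)}x_{w(v_i)}.
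\]
It respects the relations. It is defined on infinite sums because only finitely many words of a given length carry a given power of $t$. Let $S$ be the endomorphism $\xi_v\mapsto\xi_{v+N}$ of $\cA$.

\begin{lemma}\label{lem:trace}
If $F,G\in\cA$ and $G$ is homogeneous of degree $d$, then $\tr(S(G)F)=t^d\tr(FG)$.
\end{lemma}

\begin{proof}
We may assume that $F$ and $G$ are monomials. The map $S$ raises each level by one, and preserves the labels and the inversions inside $G$. If $v$ is a letter of $F$ and $v'$ is a letter of $G$, then $0<(v'+N)-v<N$ if and only if $0<v-v'<N$.
\end{proof}

Let $\psi(z)\coloneqq\sum_{m\geq0}z^m/(q;q)_m=\Exp[z/(1-q)]$, so that $\psi(qz)=(1-z)\psi(z)$. For $0\leq s\leq r$ define
\[
E_s(z)\coloneqq\sum_{m\geq0}(-z)^m\sum_{\substack{\text{chains }v_1\cdots v_m\\ \text{with letters}\,\geq s}}\xi_{v_1}\cdots\xi_{v_m},\qquad
Q_{s,r}(z)\coloneqq\psi(z\xi_s)\psi(z\xi_{s+1})\cdots\psi(z\xi_{r-1}),
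\]
and put $Q_s(z)\coloneqq Q_{s,\infty}(z)$. Removing the first letter of a chain gives
\begin{equation}\label{eq:Erec}
E_s(z)=1-z\sum_{v\geq s}\xi_vE_{v+N}(z).
\end{equation}
By the defining relations, $\xi_v$ commutes with $Q_{v+N}(z)$, and
\begin{equation}\label{eq:pass}
Q_{s,v+N}(z)\,\xi_v=\xi_v\,Q_{s,v+N}(qz)\qquad(v<s\leq v+N).
\end{equation}

\begin{lemma}\label{lem:EQ}
We have $E_s(z)E_s(u)=E_s(u)E_s(z)$ and $Q_s(qz)=Q_s(z)E_s(z)$.
\end{lemma}

\begin{proof}
The product $E_s(z)E_s(u)$ is a sum over pairs $(I,J)$ of chains. Fix the multiset union of $I$ and $J$, sort it, and cut it into blocks at every gap of size $\geq N$. Letters in different blocks commute. Inside a block the entries belong alternately to $I$ and $J$, so entries two places apart differ by at least $N$, and only neighbours can form an inversion. The alternation can be chosen independently in each block. A block of length $2m$ contributes a multiple of $(zu)^m$. A block of length $2m+1$ has distinct entries, and each of its two alternations creates $m$ inversions, so it contributes $-(qzu)^m(z+u)$ times its sorted monomial. All these contributions are symmetric in $z$ and $u$, which proves the first identity.

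For the second, telescope the product and use \eqref{eq:pass}:
\begin{align*}
Q_s(z)-Q_s(qz)&=z\sum_{v\geq s}Q_{s,v+1}(z)\,\xi_v\,Q_{v+1}(qz)=z\sum_{v\geq s}Q_{s,v+N}(z)\,\xi_v\,Q_{v+N}(qz)\\
&=z\,Q_s(z)\sum_{v\geq s}\xi_v\,Q_{v+N}(z)^{-1}Q_{v+N}(qz).
\end{align*}
So the series $Q_s(z)^{-1}Q_s(qz)$ satisfy \eqref{eq:Erec}, and this recursion determines them degree by degree.
\end{proof}

By the first identity there is an algebra homomorphism $\phi_s\colon\Lambda\to\cA$ with $\phi_s(\Exp[zX])=E_s(z)$. The second identity has only one solution with constant term $1$, hence
\begin{equation}\label{eq:Qphi}
Q_s(z)=\phi_s\big(\Exp[-zX/(1-q)]\big).
\end{equation}
In particular, for fixed $s$ the coefficients of $E_s$ and $Q_s$ all commute with each other.

For $s\leq r$ and $m\geq1$, let $W^{s,r}_m$ be the sum of the admissible words of length $m$ with all letters $\geq s$ and first letter $<r$. Put $W_0^{s,r}\coloneqq1$. Then
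\begin{equation}\label{eq:W}
W^{s,r}(z)\coloneqq\sum_{m\geq0}W_m^{s,r}z^m=E_r(z)E_s(z)^{-1}.
\end{equation}
Indeed both sides satisfy the recursion $W^{s,r}(z)=1+z\sum_{s\leq v<r}\xi_vW^{s,v+N}(z)$: the left one by removing the first letter, and the right one by \eqref{eq:Erec}.

Let $\kappa_{s,r}$ be the automorphism of $\cA$ that multiplies $\xi_s,\dots,\xi_{r-1}$ by $q$ and fixes the other generators. We can now state the commutation relation on which the proof is based.

\begin{proposition}\label{prop:key}
For $s\leq r\leq s+N$ and $m\geq0$,
\[
\kappa_{s,r}\big(Q_s(u)\big)\,W^{s,r}_m=\big(W^{s,r}_m-uW^{s,r}_{m+1}\big)\,Q_s(u).
\]
\end{proposition}

\begin{proof}
Write $Q=Q_s$, $W=W^{s,r}$ and $\Qt(z)=\kappa_{s,r}(Q(z))=Q_{s,r}(qz)Q_r(z)$. By Lemma~\ref{lem:EQ},
\[
\Qt(z)=Q_s(qz)Q_r(qz)^{-1}Q_r(z)=Q(z)E_s(z)E_r(z)^{-1},\qquad\text{so}\qquad W(z)=\Qt(z)^{-1}Q(z).
\]
Next set $\xi_v=0$ for all $v\geq r$ in the identity $Q_s(qu)=E_s(u)Q_s(u)$. Since $r-s\leq N$, only chains of length at most one survive, and we get $Q_{s,r}(qu)=(1-uW_1)Q_{s,r}(u)$. Thus $\Qt(u)=(1-uW_1)Q(u)$.

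Now $Q(u)$ commutes with $Q(z)$, and therefore $\Qt(u)$ commutes with $\Qt(z)$. Hence
\[
\Qt(u)\,W(z)\,Q(u)^{-1}=\Qt(z)^{-1}\,\Qt(u)Q(u)^{-1}\,Q(z)=\Qt(z)^{-1}(1-uW_1)\,Q(z).
\]
This expression has degree at most one in $u$. It equals $W(z)$ at $u=0$ and $1$ at $u=z$, so it is $W(z)-u\,(W(z)-1)/z$. Take the coefficient of $z^m$.
\end{proof}

For a letter $v$ of level $j-1$ and $m\geq1$, let $R_{v,m}\coloneqq\xi_vW^{jN,\,v+N}_{m-1}$. This is the sum of the admissible words of length $m$ that consist of $v$ followed by letters of level $\geq j$.

\begin{corollary}\label{cor:key}
If $v$ has level $j-1$ and $m\geq1$, then $Q_{jN}(u)\,R_{v,m}=(R_{v,m}-uR_{v,m+1})\,Q_{jN}(u)$.
\end{corollary}

\begin{proof}
By \eqref{eq:pass} we have $Q_{jN}(u)\,\xi_v=\xi_v\,\kappa_{jN,v+N}(Q_{jN}(u))$. Apply Proposition~\ref{prop:key}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first remove $\PPi$ from the problem. The identity below is \cite[Proposition~6.1]{DM22}, where it is derived from the five-term relation.

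\begin{proposition}\label{prop:theta}
On symmetric functions of positive degree, $\Theta(u)\nabla=\tau_u\nabla\tau_u$.
\end{proposition}

\begin{proof}
The substitution $X\mapsto X+M/z$ multiplies $\Exp[-uX/M]$ by $1-u/z$, so
\begin{equation}\label{eq:Dtau}
D_0\tau_u=\tau_u(D_0-uD_1).
\end{equation}
The coefficient of $u$ gives $MD_1=D_0\e_1-\e_1D_0$, where $\e_1$ is multiplication by $e_1$. By Theorem~\ref{thm:classical}(i) and (ii), the matrix of $D_1$ in the Macdonald basis is obtained from that of $\e_1$ by multiplying each nonzero entry by $-\chi$, where $\chi$ is the weight of the added cell. It follows (cf.\ \cite{BGHT99}) that
\[
\nabla^{-1}D_1\nabla=\e_1,\qquad \PPi\,\e_1\PPi^{-1}=\e_1+D_1.
\]
The operators $\nabla$, $\PPi$ and $D_0$ commute, so these relations and \eqref{eq:Dtau} give
\begin{align*}
D_0\,\PPi\tau_u\PPi^{-1}\nabla&=\PPi\tau_u(D_0-uD_1)\PPi^{-1}\nabla=\PPi\tau_u\PPi^{-1}\nabla\,(D_0-u\e_1-uD_1),\\
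D_0\,\tau_u\nabla\tau_u&=\tau_u\nabla(D_0-u\e_1)\tau_u=\tau_u\nabla\tau_u\,(D_0-u\e_1-uD_1).
\end{align*}
The two sides of the proposition agree at $u=0$. If their difference were nonzero, its lowest nonzero coefficient in $u$ would commute with $D_0$, and so be diagonal in the Macdonald basis. This is impossible, because that coefficient raises the degree.
\end{proof}

We identify symmetric functions of degree at most $N$ with symmetric polynomials in $x_1,\dots,x_N$. Define linear maps $\Phi\colon\Lambda\to\bK[x_1,\dots,x_N]$ and $\nu\colon\Lambda\to\cA$ by
\[
\Phi(f)\coloneqq\tr\phi_0\big(f[(1-t)X]\big),\qquad \nu(f)\coloneqq\sum_i\phi_N(f_i')\,\phi_0(f_i''),\quad\text{where } f[X-X']=\sum_if_i'[X']f_i''[X].
\]
Since $\phi_N=S\circ\phi_0$, Lemma~\ref{lem:trace} lets us move $\phi_N(f_i')$ to the right end of a trace, where it becomes $\phi_0(f_i'[tX])$. Therefore
\begin{equation}\label{eq:nu}
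\tr\Big(\nu(f)\,\phi_0\big(g[(1-t)X]\big)\Big)=\Phi(fg)\qquad(f,g\in\Lambda).
\end{equation}
Put $Y\coloneqq y_1+\dots+y_N$ and $Q_s(Y)\coloneqq Q_s(y_1)\cdots Q_s(y_N)$. By \eqref{eq:Qphi}, $Q_s(Y)=\phi_s(\Exp[-XY/(1-q)])$.

\begin{proposition}\label{prop:nabla}
If $f$ has degree at most $N$, then $\Phi(f)=\nabla f$.
\end{proposition}

\begin{proof}
We work in degrees $\leq N$ throughout. Let $\Omega\coloneqq\Exp[-XY/M]=\sum_\lambda h_\lambda[-X/M]\,m_\lambda[Y]$, whose coefficients form a basis of $\Lambda$ in these degrees. Consider
\[
K\coloneqq\tr Q_0(Y)=\Phi(\Omega),\qquad K'\coloneqq\tr\kappa_{0,N}\big(Q_0(Y)\big).
\]
By \eqref{eq:W} we have $W^{0,N}(z)=\nu(\Exp[-zX])$, that is, $W^{0,N}_m=(-1)^m\nu(e_m)$. Applying Proposition~\ref{prop:key} once for each $y_i$, starting from $W_0^{0,N}=1$, gives
\[
\kappa_{0,N}\big(Q_0(Y)\big)=\sum_{m\geq0}(-1)^me_m[Y]\,W_m^{0,N}\,Q_0(Y)=\sum_{m\geq0}e_m[Y]\,\nu(e_m)\,Q_0(Y).
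\]
By the definition of $D_0$, the series $\sum_me_m[X]e_m[Y]\,\Omega$ equals both $D_0^X\Omega$ and $D_0^Y\Omega$, where the superscript indicates the alphabet acted on. So \eqref{eq:nu} gives
\begin{equation}\label{eq:Kprime}
K'=\Phi(D_0^X\Omega)=D_0^YK.
\end{equation}

We claim that $K$ and $K'$ are symmetric in the $x_i$ and invariant under $X\leftrightarrow Y$. Expanding the product $Q_0(Y)$ shows that
\[
K=\sum_{\mathbf m}q^{d(\mathbf m)}\prod_{(a,w,i)}\frac{(t^ax_wy_i)^{m_{a,w,i}}}{(q;q)_{m_{a,w,i}}}.
\]
Here $\mathbf m$ runs over the finite multisets of triples $(a,w,i)$ with $a\geq0$ and $1\leq w,i\leq N$, and $m_{a,w,i}$ are the multiplicities. The exponent $d(\mathbf m)$ counts, with multiplicity, the pairs $(a,w,i),(a',w',i')$ in $\mathbf m$ such that
\[
a=a',\ \ w<w',\ \ i<i'\qquad\text{or}\qquad a=a'+1,\ \ w>w',\ \ i<i'.
\]
For $K'$ there is an extra factor $q$ for each triple with $a=0$. The involution $(a,w,i)\mapsto(a,N+1-i,N+1-w)$ sends pairs of the first kind to pairs of the first kind in the opposite order, and pairs of the second kind to pairs of the second kind. So $K$ and $K'$ are invariant under the exchange $x_i\leftrightarrow y_{N+1-i}$ for all $i$. They are symmetric in the $y_i$ because the $Q_0(y_i)$ commute, and the claim follows.

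In particular $\Phi$ maps $\Lambda^{(d)}$ to itself for $d\leq N$. Exchanging $X$ and $Y$ in $K'=D_0^YK$ gives $K'=D_0^XK$, so by \eqref{eq:Kprime} we have $\Phi(D_0^X\Omega)=D_0^X\Phi(\Omega)$. Thus $\Phi$ commutes with $D_0$, and $\Phi(\Ht_\mu)=c_\mu\Ht_\mu$ for some scalars $c_\mu$.

To find them, set $x_1=1$ and $x_2=\dots=x_N=0$. Only the triples with $w=1$ survive, so $d(\mathbf m)=0$ and $K$ becomes $\prod_{a,i}\psi(t^ay_i)=\Exp[Y/M]$. This is the value of $\Omega$ at $X=-1$. Hence $\Phi(f)[1]=f[-1]$, and Theorem~\ref{thm:classical}(iii) gives $c_\mu=(-1)^{|\mu|}T_\mu$.
\end{proof}

Let $R_m\coloneqq\sum_{v<N}R_{v,m}$, the sum of the labelled Dyck paths of size $m$ with exactly one letter of level $0$. Then $R_\alpha\coloneqq R_{\alpha_1}\cdots R_{\alpha_\ell}$ is the sum of the undecorated labelled Dyck paths with diagonal composition $\alpha$.

\begin{proposition}\label{prop:C}
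If $|\alpha|\leq N$, then $R_\alpha=(-1)^{|\alpha|}\nu(C_\alpha)$.
\end{proposition}

\begin{proof}
Let $R(z)\coloneqq\sum_{m\geq1}R_mz^m$. By \eqref{eq:W} and \eqref{eq:Erec},
\[
R(z)=z\sum_{v<N}\xi_vE_{v+N}(z)E_N(z)^{-1}=1-E_0(z)E_N(z)^{-1}.
\]
Summing Corollary~\ref{cor:key} over $v<N$ gives
\begin{equation}\label{eq:QR}
Q_N(u)R_m=(R_m-uR_{m+1})Q_N(u).
\end{equation}
Put $u=z$, multiply by $z^m$ and sum over $m\geq1$. The right-hand side telescopes, so $R(z)=z\,Q_N(z)^{-1}R_1Q_N(z)$. By Lemma~\ref{lem:EQ} this implies $R(qz)=q\,E_N(z)^{-1}R(z)E_N(z)$. Therefore
\[
\nu(\Exp[zX])=E_N(z)^{-1}E_0(z)=1-q^{-1}R(qz),\qquad\text{that is,}\qquad R_m=-q^{1-m}\nu(h_m).
\]

Now let $\Gamma\coloneqq\Exp[-XY/(1-q)]$. We have $\nu(f\Gamma)=Q_N(Y)^{-1}\nu(f)\,Q_0(Y)$ for every $f$. Using \eqref{eq:QR} once for each $y_i$, we find
\[
R_m\,\nu(\Gamma)=Q_N(Y)^{-1}\sum_{r\geq0}(-1)^re_r[Y]\,R_{m+r}\,Q_0(Y)=-\sum_{r\geq0}q^{1-m-r}\,\nu\big(h_{m+r}\cdot(-1)^re_r[Y]\,\Gamma\big).
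\]
Since $(-1)^re_r[Y]\,\Gamma=h_r[X(1-q)]^\perp\Gamma$, the right-hand side is $(-1)^m\nu(\mathbb C_m\Gamma)$ by \eqref{eq:defC}. The coefficients of $\Gamma$ span $\Lambda$ in degrees $\leq N$, so $R_m\,\nu(f)=(-1)^m\nu(\mathbb C_mf)$ whenever $\deg f\leq N$. Iterate this, starting from $\nu(1)=1$.
\end{proof}

At this point we have $\tr R_\alpha=(-1)^{|\alpha|}\nabla C_\alpha$, which is the compositional shuffle theorem. It remains to introduce the decorations. Fix $\alpha$, and for $j\geq0$ put
\[
F_j\coloneqq\sum_P\ \prod_{i\in dr}(-ut^{-a_i})\cdot\xi_P,\qquad G_j\coloneqq Q_{jN}(ut^{-j}).
\]
The sum is over the decorated paths $P=(a,dr,w)$ of any size, with labels $\leq N$, such that $\dcomp(P)=\alpha$ and all decorated rises have level $\leq j$. Here $\xi_P$ is the monomial of the word of $P$. Note that $F_0=R_\alpha$.

\begin{proposition}\label{prop:dec}
For $j\geq1$ we have $G_jF_{j-1}=F_jG_j$.
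\end{proposition}

\begin{proof}
Cut a path occurring in $F_j$ just before each letter of level $<j$. Levels start at $0$ and go up by at most one at each step. So every piece is either a single letter of level $\leq j-2$, or an \emph{excursion}: a letter of level $j-1$ followed by zero or more letters of level $\geq j$. The rises of level $j$ are precisely the second letters of the excursions. Define the \emph{length} of an excursion as its number of letters, not counting the second one if it is decorated. The \emph{skeleton} of the path consists of its letters of level $<j$, in order and with their decorations, together with the lengths of the excursions.

The skeleton determines $\dcomp$. A letter that follows an excursion has level $<j$, so it never violates admissibility and is never a rise. Hence, once the skeleton is fixed, the excursions can be chosen independently of each other. The contribution of a skeleton to $F_{j-1}$ is thus a scalar, coming from the decorations of level $<j$, times a product with one factor for each piece. This factor is $\xi_v$ for a single letter $v$ of level $\leq j-2$, and $R_{v,m}$ for an excursion of length $m$ starting with $v$.

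In $F_j$ the second letter of an excursion may also be decorated, so each factor $R_{v,m}$ is replaced by $R_{v,m}-ut^{-j}R_{v,m+1}$. By Corollary~\ref{cor:key} this equals $G_jR_{v,m}G_j^{-1}$. The letters of level $\leq j-2$ commute with $G_j$, so $F_j=G_jF_{j-1}G_j^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take any $N\geq n$. The component of degree $d$ of $G_j$ is $t^{-d}$ times the image under $S$ of that of $G_{j-1}$. By Lemma~\ref{lem:trace} and Proposition~\ref{prop:dec},
\[
\tr(F_{j-1}G_{j-1})=\tr(G_jF_{j-1})=\tr(F_jG_j)\qquad(j\geq1).
\]
Hence $\tr(F_0G_0)=\tr(F_nG_n)$. We compute both sides modulo $u^{k+1}$, so that only degrees $\leq n$ occur.

By Proposition~\ref{prop:C}, equations \eqref{eq:Qphi} and \eqref{eq:nu}, and Proposition~\ref{prop:nabla},
\[
\tr(F_0G_0)=(-1)^{|\alpha|}\Phi\big(C_\alpha\Exp[-uX/M]\big)\equiv(-1)^{|\alpha|}\nabla\tau_uC_\alpha.
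\]
On the other side, a path of size $\leq n$ has all its letters at levels $<n$. So modulo $u^{k+1}$ the restriction on the decorations in $F_n$ is vacuous, and every letter of $F_n$ is smaller than every letter of $G_n$. The monomials of $G_n$ are weakly increasing, so $G_n$ creates no inversions, and
\[
\tr(F_nG_n)\equiv\tr(F_n)\prod_{a\geq n}\prod_{w=1}^N\psi(ut^{a-n}x_w)=\tr(F_n)\Exp[uX/M].
\]
Comparing the two expressions and using Proposition~\ref{prop:theta}, we obtain
\[
\tr(F_n)\equiv(-1)^{|\alpha|}\tau_u\nabla\tau_uC_\alpha=(-1)^{|\alpha|}\Theta(u)\nabla C_\alpha.
\]
A path $P$ contributes $(-u)^{|dr|}q^{\dinv(P)}t^{\area(P)}x^P$ to $\tr(F_n)$. The coefficient of $(-u)^k$ is therefore the identity of Theorem~\ref{thm:main} in the variables $x_1,\dots,x_N$. Since $N\geq n$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
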